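\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\def\paragraph#1{\vspace{0.25em}\noindent {\bf #1}}

\begin{document}

\title{Short Proofs for Gossip in a Smartphone Peer-to-Peer Network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we revisit gossip in the \emph{mobile telephone model}, where in each round a device advertises a short tag to its neighbors and joins at most one pairwise connection. Newport (PODC 2017) showed that one-bit tags suffice to spread $k$ tokens efficiently among $n$ devices, both when the topology changes in every round and when it is stable. We give short, self-contained proofs of both results, with stronger bounds. For changing topologies, we obtain a deterministic algorithm that takes $O(kn+k\log N)$ rounds, where $N$ is a known upper bound on $n$. It needs no leader election and no pseudorandom generator, and its analysis follows only two nodes. For stable topologies with vertex expansion $\alpha$, we obtain $O((k/\alpha)\log n\log N)$ rounds from repeated maximal matchings and a harmonic sum. We finish by shortening and sharpening the analysis of $\epsilon$-gossip.
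\end{abstract}

\section{Introduction}

This paper gives simpler proofs of the main gossip bounds of Newport~\cite{newport} for the mobile telephone model, an abstraction of direct radio links between smartphones.

\paragraph{Motivation.}
Phones that link to one another can share information when cellular service is missing or overloaded. The basic task in such a network is \emph{gossip}: $k$ tokens start at various nodes, and every node must receive all of them. The known algorithms with one-bit tags are efficient, but their proofs are long and rest on separate results about leader election and rumor spreading. We show that elementary counting is enough.

\paragraph{The Mobile Telephone Model.}
In each round, every node shows a $b$-bit \emph{tag} to its neighbors and may then form one connection, which carries $O(1)$ tokens. Changes to the topology are at least $\tau$ rounds apart. We write $n$ for the number of nodes, $N\ge n$ for the size bound given to them, $\alpha$ for the vertex expansion, and $\Delta$ for the maximum degree.

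\begin{figure}[h]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
{\bf Assumptions} & {\bf Bound in~\cite{newport}} & {\bf Bound Proved Here}\\
\hline\hline
\multicolumn{3}{|c|}{Standard Gossip (no shared randomness)}\\
\hline
$b=1$, $\tau\ge1$ & $O(kn+(1/\alpha)\Delta^{1/\tau}\log^6N)$ & $O(kn+k\log N)$, deterministic\\
$b=1$, $\tau=\infty$ & $O((k/\alpha)\log^6N)$ & $O((k/\alpha)\log n\log N)$\\
\hline\hline
\multicolumn{3}{|c|}{$\epsilon$-Gossip (shared randomness)}\\
\hline
$b=1$, $\tau\ge1$ & $O\big(n\sqrt{\Delta\log\Delta}/((1-\epsilon)\alpha)\big)$ & $O\big(n\sqrt{\Delta}/((1-\epsilon)\alpha)\big)$\\
\hline
\end{tabular}
\caption{{\bf Round complexities.} The middle column lists Theorems 5.6, 6.10 and 7.4 of~\cite{newport}. Randomized bounds hold with probability at least $1-1/n$. Both bounds in the first row rely on an object that is shown to exist but is not explicitly constructed.}
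\label{fig:results}
\end{figure}

\paragraph{Results.}
The main results of~\cite{newport} are the first two bounds in Figure~\ref{fig:results}. We prove both in the same model and for all parameter values, using simpler algorithms. No proof below relies on an outside result.

In Section~\ref{sec:unstable}, we consider changing topologies. The SharedBit algorithm of~\cite{newport} advertises a random parity of a node's token set. To remove its shared randomness, SimSharedBit generalizes Newman's theorem~\cite{newman}, elects a leader~\cite{leader}, and spreads the leader's seed. We show that the parities can be fixed once and for all. If a node $w$ is missing a token that started at $v$, then $v$ and $w$ have held different sets in every round so far. Two nodes have few possible histories, so a single table of bits gives them different tags in many rounds of every such history. Each of those rounds delivers a token somewhere in the network.

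In Section~\ref{sec:stable}, we consider stable topologies. The CrowdedBin algorithm of~\cite{newport} estimates $k$ by a balls-in-bins test and then schedules $k$ copies of a rumor spreading process analyzed in~\cite{gn}. We have each node tell its neighbors which tokens it holds, and we repeatedly compute a maximal matching among neighbors with different sets. One weighted count bounds the number of matchings.

In Section~\ref{sec:egossip}, we treat $\epsilon$-gossip by counting pairs of nodes, which replaces the coalition argument of~\cite{newport}. We also recover the $O(kn)$ bound with shared randomness (Theorem 5.1 there). We do not revisit the baseline for $b=0$ or the corollary on $\epsilon$-gossip without shared randomness.

\paragraph{Related Work.}
Ghaffari and Newport~\cite{gn} introduced the model and related vertex expansion to matchings across cuts. Our Lemma~\ref{lem:cover} is a vertex cover form of that relation. From~\cite{newport} we take the parity tags, the count of at most $kn$ useful transfers, and the idea of spelling out a label over several rounds. The probabilistic method also appears there, with a union bound over all dynamic graphs and token assignments. The new step in Section~\ref{sec:unstable} is to take the union bound over histories of two nodes, which leaves no seed to agree on. We know of no later proof of the bound for changing topologies.

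For stable topologies, the closest work is by Newport and Weaver~\cite{nw}, who obtain $O((k/\alpha)\log^2n\log^2\Delta)$ rounds given a bound on the degree, and by Newport, Weaver and Zheng~\cite{nwz}, who obtain $O((k/\alpha)\log n\log^2\Delta)$ rounds and an $\Omega(k/\alpha)$ lower bound. Both algorithms are simple and store less than ours. They use tags of logarithmic length, however, and both analyses assume that hash values never collide. Both also depend on a difficult lemma about random proposals in bipartite graphs, which~\cite{nw} imports from~\cite{gn} and~\cite{nwz} reproves in stronger form. We need neither the hash function nor that lemma.

We do take from~\cite{nw} the idea of looking at the token whose holders form the most balanced cut. Our harmonic weights replace the ``size band table'' with which that paper amortizes progress. Our matching routine is in the style of Israeli and Itai~\cite{ii}, and its analysis by comparing degrees follows~\cite{abi,luby}. Our transfer routine is the standard protocol for the Karchmer--Wigderson game~\cite{kw} of parity. Finally, Dinitz et al.~\cite{dhnw} take a different route for $k=n$, using low-degree spanning trees to come within polylogarithmic factors of optimal in every stable graph.

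\section{Model and Problem}
\label{sec:model}

We use the model of~\cite{newport}. There are $n\ge2$ nodes $V$, each with a unique ID from $[N]$. They know $N\ge n$ and start together. Round $r$ has a connected undirected topology $G_r$ on $V$. Each node chooses a tag, sees the IDs and tags of its neighbors, and may send a \emph{proposal} to one neighbor. A node that sends no proposal and receives at least one accepts exactly one. Our proofs do not depend on which. The two connected nodes may then exchange $O(1)$ tokens and, interactively, $\mathrm{polylog}(N)$ further bits.

\paragraph{Model Parameters.}
Tags have length $b=1$ throughout. The stability factor $\tau=1$ allows an arbitrary new topology in each round, and $\tau=\infty$ means that the topology is fixed.

\paragraph{Vertex Expansion and Maximum Degree.}
Let $\partial S$ be the set of nodes outside $S$ with a neighbor in $S$. The expansion $\alpha$ is the minimum of $|\partial S|/|S|$ over all rounds and all $S$ with $0<|S|\le n/2$. The largest degree in any round is $\Delta$. Connectivity gives $\alpha\ge2/n$, and a set of size $\lfloor n/2\rfloor$ gives $\alpha\le2$.

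\begin{lemma}
\label{lem:cover}
Fix a round and a set $S\subseteq V$. If $C\subseteq V$ contains an endpoint of every edge between $S$ and $V\setminus S$, then $|C|\ge(\alpha/3)\min\{|S|,n-|S|\}$.
\end{lemma}
\begin{proof}
By symmetry, assume $|S|\le n/2$. A node of $\partial(S\setminus C)$ either lies in $S\cap C$ or is joined to $S\setminus C$ by an edge of the cut. In both cases it lies in $C$. So $|C|\ge\alpha|S\setminus C|\ge\alpha(|S|-|C|)$, and the claim follows from $1+\alpha\le3$.
\end{proof}

\paragraph{The Gossip Problem.}
There are $k$ tokens, where $1\le k\le n$ is unknown to the nodes. Each token starts at one node, and a node may start with several. Tokens move only over connections. Gossip is solved when all nodes hold all tokens.

The node with ID $u$ gives its $i$th initial token the \emph{label} $(u-1)N+i$, which travels with the token. Labels are therefore distinct elements of $[L]$, where $L=N^2$. Let $T_u(r)$ be the set of labels of the tokens that $u$ holds at the start of round $r$. A \emph{delivery} is the receipt of a token by a node that lacked it. An execution contains at most $k(n-1)$ deliveries.

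\paragraph{Probability Preliminaries.}
We write $\log$ for the base $2$ logarithm, and we use the inequality $1-e^{-x}\ge x/2$ for $0\le x\le1$. For a node $v$ of a graph $H$ with degrees $d(\cdot)$, define
\[
y(v)=\sum_{u:\,uv\in E(H)}\frac1{\max\{d(u),d(v)\}}\ \le\ 1 .
\]

\begin{lemma}
\label{lem:proposal}
Let $0<q\le1$. If each neighbor $u$ of $v$ in $H$ independently proposes to $v$ with probability $q/d(u)$, then $v$ receives a proposal with probability at least $q\,y(v)/2$.
\end{lemma}
\begin{proof}
The probabilities $q/d(u)$ sum to at least $q\,y(v)$. So $v$ receives a proposal with probability at least $1-e^{-q\,y(v)}\ge q\,y(v)/2$.
\end{proof}

\section{Token Transfer Subroutine}
\label{sec:transfer}

For $f:[L]\to\{0,1\}$ and $T\subseteq[L]$, write $f(T)=\sum_{t\in T}f(t)\bmod2$. Suppose two connected nodes both know $f$, and their label sets $T$ and $T'$ satisfy $f(T)\ne f(T')$. They can then make a delivery with no randomness.

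The routine $\mathit{Transfer}(f)$ maintains an interval $I$, initially $[L]$, with $f(T\cap I)\ne f(T'\cap I)$. The nodes exchange their parities on the left half of $I$. They keep the left half if these differ, and the right half otherwise. After at most $\lceil\log L\rceil$ steps, $I$ is a single label that belongs to exactly one of $T$ and $T'$. The node holding that token sends it. The search uses $O(\log N)$ bits.

\section{Gossip with $b=1$ and $\tau\ge1$}
\label{sec:unstable}

Here we show that a fixed table of bits can take the place of shared randomness.

\paragraph{The FixedBit Gossip Algorithm.}
Let $M=128N^2$. The algorithm contains a \emph{table} of functions $h_1,\dots,h_M:[L]\to\{0,1\}$ that depends only on $N$. In round $r\le M$, node $u$ advertises $h_r(T_u(r))$. A node advertising $1$ proposes to any neighbor advertising $0$, if it has one. A node advertising $0$ does not propose. Connected nodes run $\mathit{Transfer}(h_r)$.

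\paragraph{Analysis.}
We prove the following theorem.

\begin{theorem}
\label{thm:fixed}
For every $N$ there is a table with which FixedBit solves gossip within $3kn+120k\log N$ rounds in every execution, with tag length $b=1$ and any stability $\tau\ge1$.
\end{theorem}

This implies the first bound of~\cite{newport} in Figure~\ref{fig:results} for all parameters. Indeed, if $\log N\le n$ then $k\log N\le kn$, and otherwise $k\log N\le\log^2N=O((1/\alpha)\log^6N)$. The term $kn$ is necessary in the worst case, since a star allows only one connection per round.

We first observe that any two different tags force progress, however far apart their nodes are.

\begin{lemma}
\label{lem:progress}
A round in which the tags are not all equal contains a delivery.
\end{lemma}
\begin{proof}
The topology is connected, so some node advertising $1$ has a neighbor advertising $0$ and sends a proposal. Its target advertises $0$, and so accepts a proposal from some node advertising $1$. These two nodes make a delivery by Section~\ref{sec:transfer}.
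\end{proof}

The next definition describes how the difference between two nodes' sets can evolve.

\begin{definition}
A \emph{$k$-pattern} is a sequence $D_1,\dots,D_M$ of subsets of $[L]$ in which at most $k$ labels appear, each in an interval of consecutive positions.
\end{definition}

\begin{lemma}
\label{lem:table}
There is a table such that, for every $k\ge1$ and every $k$-pattern with $s$ nonempty sets, $h_r(D_r)=1$ for at least $s/3-40k\log N$ values of $r$.
\end{lemma}
\begin{proof}
A $k$-pattern is specified by $k$ triples (label, first position, last position), where an unused triple has an empty interval. Hence there are at most $(LM^2)^k=(2^{14}N^6)^k\le N^{20k}$ of them.

Fill the table with independent fair bits. For a fixed pattern, the number $X$ of indices with $h_r(D_r)=1$ is a sum of $s$ independent fair bits, so $E(2^{-X})=(3/4)^s\le2^{-s/3}$. Markov's inequality applied to $2^{-X}$ gives
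\[
\Pr(X<s/3-40k\log N)\le N^{-40k}.
\]
The table therefore fails for some $k$ and some pattern with probability at most $\sum_{k\ge1}N^{-20k}<1$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:fixed})]
Use the table of Lemma~\ref{lem:table}, and let $R=\lfloor3kn+120k\log N\rfloor\le M$. Suppose that after round $R$ some node $w$ lacks a token $t$. Let $v$ be the node at which $t$ started. For $r\le R$, let $D_r$ be the symmetric difference of $T_v(r)$ and $T_w(r)$. For $r>R$, let $D_r=\emptyset$.

A label enters $D_r$ when the first of the two nodes obtains it. It leaves for good when the second does, or after round $R$. So the sequence is a $k$-pattern. Its first $R$ sets are nonempty because they contain the label of $t$.

For $r\le R$, the tags of $v$ and $w$ differ exactly when $h_r(D_r)=1$. By Lemma~\ref{lem:table}, this happens in at least $R/3-40k\log N>kn-1$ rounds. By Lemma~\ref{lem:progress}, each of these rounds contains a delivery. But there are at most $k(n-1)\le kn-1$ deliveries, a contradiction.
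\end{proof}

The table works for all patterns at once, so the theorem holds even if each topology is chosen with full knowledge of the table and the execution. We do not give an explicit table, but the proof shows that a random one works with probability at least $1-2N^{-20}$.

\section{Gossip with $b=1$ and $\tau=\infty$}
\label{sec:stable}

Here we use stability to let each node know exactly which tokens its neighbors hold. A node that receives at most one token per phase can keep its neighbors up to date with $O(\log N)$ tag bits per phase.

\subsection{The AnnounceMatch Gossip Algorithm}

Rounds are grouped into \emph{phases}, each consisting of the following two parts.

\paragraph{Announcing.}
For $2\lceil\log(L+1)\rceil$ rounds, each node uses its tags to spell out the labels of two tokens that it holds and has not yet announced. If it has fewer than two, it fills the unused slots with zeros. Let $A_u$ be the set of labels that $u$ has announced so far, which all its neighbors know. An edge $uv$ is \emph{useful} in this phase if $A_u\ne A_v$.

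\paragraph{Matching.}
The next part lasts $J=\lceil160\ln N\rceil$ rounds. A node is \emph{free} until its first connection of the phase, and it advertises whether it is free. Let $H$ be the graph of useful edges whose endpoints are both currently free. In each round, every node with a neighbor in $H$ flips a fair coin. On heads, it proposes to a uniformly random neighbor in $H$. When $u$ and $v$ connect, they take the smallest label in exactly one of $A_u$ and $A_v$, and the node that announced it sends that token.

\subsection{Analysis}

The connections of a phase form a matching of useful edges. We call the phase \emph{good} if this matching is maximal, that is, if $H$ has no edges at the end.

\begin{lemma}
\label{lem:maximal}
Each phase is good with probability at least $1-N^{-8}$.
\end{lemma}
\begin{proof}
Fix a round of the matching part and the current graph $H$. A node $v$ refrains from proposing with probability at least $1/2$. Independently, by Lemma~\ref{lem:proposal}, it receives a proposal with probability at least $y(v)/4$. So it connects with probability at least $y(v)/8$, and then its $d(v)$ edges leave $H$. Each edge has two endpoints, so the expected number of edges that leave is at least
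\[
\frac1{16}\sum_v d(v)\,y(v)=\frac1{16}\sum_{uv\in E(H)}\frac{d(u)+d(v)}{\max\{d(u),d(v)\}}\ge\frac{|E(H)|}{16}.
\]
After $J$ rounds, the expected number of remaining edges is at most $n^2e^{-J/16}\le N^{-8}$.
\end{proof}

We now give a delivery the \emph{weight} $1/\min\{j,n-j\}$ if it raises the number of holders of its token from $j$ to $j+1$. Simultaneous deliveries are ordered arbitrarily. The total weight of an execution is at most
\begin{equation}
\label{eq:weight}
k\sum_{j=1}^{n-1}\frac1{\min\{j,n-j\}}\le2k(1+\ln n).
\end{equation}

\begin{lemma}
\label{lem:weight}
If phase $p\ge k$ is good and gossip is unsolved at its start, then its deliveries have total weight at least $\alpha/8$.
\end{lemma}
\begin{proof}
A node starts with at most $k$ unannounced tokens. In each phase it announces two (or all it has) and then receives at most one. So from phase $k$ on, every node has announced all its tokens when the matching part begins. The useful edges are then exactly those joining different token sets, and every connection makes a delivery.

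Let $n_t$ be the number of holders of token $t$ at the start of the phase, and let
\[
m=\max_t\,\min\{n_t,n-n_t\}\ge1 .
\]
Let $\mu$ be the number of connections in the phase. For a token attaining the maximum, every edge between its holders and the other nodes is useful. By maximality, the $2\mu$ matched nodes include an endpoint of each such edge. Lemma~\ref{lem:cover} gives $\mu\ge\alpha m/6$.

No token gains more than $\mu$ holders in the phase, so each of the $\mu$ deliveries has weight at least $1/(m+\mu)$. Their total weight is at least $\mu/(m+\mu)\ge\alpha/(6+\alpha)\ge\alpha/8$.
\end{proof}

\begin{theorem}
\label{thm:stable}
With probability at least $1-1/n$, AnnounceMatch solves gossip in $O((k/\alpha)\log n\log N)$ rounds, with tag length $b=1$ and stability $\tau=\infty$.
\end{theorem}
\begin{proof}
Let $P=\lfloor16k(1+\ln n)/\alpha\rfloor+1$. Since $k\le n$ and $\alpha\ge2/n$, we have $P\le9n^3\le n^7$. By Lemma~\ref{lem:maximal}, the $P$ phases starting with phase $k$ are all good with probability at least $1-1/n$. If they are all good and gossip is still unsolved after them, then Lemma~\ref{lem:weight} gives total weight at least $P\alpha/8>2k(1+\ln n)$, contradicting~\eqref{eq:weight}. So $k+P=O((k/\alpha)\log n)$ phases suffice, and each lasts $O(\log N)$ rounds.
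\end{proof}

\section{$\epsilon$-Gossip with $b=1$ and $\tau\ge1$}
\label{sec:egossip}

In $\epsilon$-gossip, where $0<\epsilon<1$, every node starts with one token. The problem is solved once some set of at least $\epsilon n$ nodes all hold one another's tokens. We run the algorithm of Section~\ref{sec:unstable} with a fresh, shared, uniformly random $h_r$ in each round. Each proposer picks its target independently and uniformly among its neighbors advertising $0$. This is the SharedBit algorithm of~\cite{newport} with the transfer routine of Section~\ref{sec:transfer}. Given the past, two nodes with different sets advertise different tags with probability $1/2$.

\paragraph{Preliminaries.}
We use a standard exponential moment bound.

\begin{lemma}
\label{lem:drift}
Let $X_r\in[0,1]$ be determined by the first $r$ rounds, and suppose $\sum_rX_r\le K$ always. Suppose also that $E(X_r\mid\text{past})\ge p>0$ whenever the problem is unsolved at the start of round $r$. Then it is unsolved after $R=\lceil4K/p\rceil$ rounds with probability at most $e^{-K}$.
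\end{lemma}
\begin{proof}
Let $Z_r=e^{-(X_1+\dots+X_r)}$ if the problem is unsolved after round $r$, and $Z_r=0$ otherwise. Then $Z_r\le Z_{r-1}(1-X_r/2)$, so $E(Z_r)\le(1-p/2)E(Z_{r-1})$. Hence $E(Z_R)\le e^{-pR/2}\le e^{-2K}$. An unsolved execution has $Z_R\ge e^{-K}$, so Markov's inequality finishes the proof.
\end{proof}

For standard gossip, let $X_r$ indicate that round $r$ contains a delivery. Lemma~\ref{lem:progress} lets us take $p=1/2$ and $K=kn$. So with shared randomness, $8kn$ rounds suffice with probability at least $1-1/n$, however large $N$ is.

\paragraph{Analysis.}
For $\epsilon$-gossip, we show that balanced tags give many deliveries, and then that the tags are balanced on average.

\begin{lemma}
\label{lem:round}
Fix the tags of a round, and let $m$ be the number of nodes advertising the less common value. The expected number of deliveries in the round is at least $\alpha m/(12\sqrt\Delta)$.
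\end{lemma}
\begin{proof}
Let $H$ be the bipartite graph of topology edges joining different tags. The values $y(\cdot)$ have the same sum $Y$ on each side. By Lemma~\ref{lem:proposal} with $q=1$, the expected number of connections, and hence of deliveries, is at least $Y/2$.

If $uv\in E(H)$ and $d(u)\ge d(v)$, then $y(u)\ge\max\{1/d(u),\,d(u)/\Delta\}\ge1/\sqrt\Delta$. So the nodes $x$ with $y(x)\ge1/\sqrt\Delta$ include an endpoint of every edge of $H$. By Lemma~\ref{lem:cover} there are at least $\alpha m/3$ of them, which gives $2Y\ge\alpha m/(3\sqrt\Delta)$.
\end{proof}

\begin{theorem}
With shared randomness and probability at least $1-1/n$, the above algorithm solves $\epsilon$-gossip in $O\big(\frac{n\sqrt\Delta}{(1-\epsilon)\alpha}\big)$ rounds, with tag length $b=1$ and any stability $\tau\ge1$.
\end{theorem}
\begin{proof}
Nodes with equal sets hold one another's tokens. While the problem is unsolved, each node's set therefore differs from those of at least $(1-\epsilon)n$ nodes. So the expected number of ordered pairs with different tags is at least $(1-\epsilon)n^2/2$. The number of such pairs is $2m(n-m)\le2mn$, and hence $E(m\mid\text{past})\ge(1-\epsilon)n/4$.

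Let $X_r$ be the number of deliveries in round $r$ divided by $n$. By Lemma~\ref{lem:round}, we can apply Lemma~\ref{lem:drift} with $K=n$ and $p=(1-\epsilon)\alpha/(48\sqrt\Delta)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abi}
Noga Alon, L\'aszl\'o Babai, and Alon Itai.
\newblock A fast and simple randomized parallel algorithm for the maximal independent set problem.
\newblock {\em Journal of Algorithms}, 7(4):567--583, 1986.

\bibitem{dhnw}
Michael Dinitz, Magn\'us~M. Halld\'orsson, Calvin Newport, and Alex Weaver.
\newblock The capacity of smartphone peer-to-peer networks.
\newblock arXiv:1908.01894, 2019.

\bibitem{gn}
Mohsen Ghaffari and Calvin Newport.
\newblock How to discreetly spread a rumor in a crowd.
\newblock In {\em Proceedings of DISC}, 2016. arXiv:1607.05697.

\bibitem{ii}
Amos Israeli and Alon Itai.
\newblock A fast and simple randomized parallel algorithm for maximal matching.
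\newblock {\em Information Processing Letters}, 22(2):77--80, 1986.

\bibitem{kw}
Mauricio Karchmer and Avi Wigderson.
\newblock Monotone circuits for connectivity require super-logarithmic depth.
\newblock {\em SIAM Journal on Discrete Mathematics}, 3(2):255--265, 1990.

\bibitem{luby}
Michael Luby.
\newblock A simple parallel algorithm for the maximal independent set problem.
\newblock {\em SIAM Journal on Computing}, 15(4):1036--1053, 1986.

\bibitem{newman}
Ilan Newman.
\newblock Private vs.\ common random bits in communication complexity.
\newblock {\em Information Processing Letters}, 39(2):67--71, 1991.

\bibitem{newport}
Calvin Newport.
\newblock Gossip in a smartphone peer-to-peer network.
\newblock In {\em Proceedings of PODC}, pages 43--52, 2017. Theorem numbers refer to arXiv:1705.09609.

\bibitem{leader}
Calvin Newport.
\newblock Leader election in a smartphone peer-to-peer network.
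\newblock In {\em Proceedings of IPDPS}, 2017.

\bibitem{nw}
Calvin Newport and Alex Weaver.
\newblock Random gossip processes in smartphone peer-to-peer networks.
\newblock arXiv:1902.02763, 2019.

\bibitem{nwz}
Calvin Newport, Alex Weaver, and Chaodong Zheng.
\newblock Asynchronous gossip in smartphone peer-to-peer networks.
\newblock arXiv:2102.06804, 2021.

\end{thebibliography}

\end{document}
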